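# Forward-backward SDEs on volume-preserving maps: when is every solution a Navier–Stokes flow?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cruzeiro and Shamarova proved that, on a short time interval, a smooth family of solutions of a system of forward-backward SDEs with prescribed pressure comes from a solution of the Navier–Stokes equations. We prove this on intervals of any length, for a single solution of finite energy whose pressure is an unknown random process. The result covers the Ladyzhenskaya–Prodi–Serrin classes with finite exponents in dimensions $n\ge3$, and all data in $L^r$, $r>2$, in dimension two. For a deterministic pressure we reach all data in $L^2(\mathbb T^2)$. Counterexamples show that neither hypothesis of the main theorem can be dropped.

## 1. Introduction

Let $M$ be the torus $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ or the space $\mathbb R^n$, with $n\ge2$, and let $\nu>0$. After reversing time and changing the sign of the velocity, the Cauchy problem for the Navier–Stokes equations becomes
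$$
\partial_sy+(y\cdot\nabla)y+\nu\Delta y+\nabla p=0,\qquad \operatorname{div}y=0,\qquad y(T)=h. \tag{1}
$$
Cruzeiro and Shamarova [CS] associated with (1) the forward-backward system (FBSDEs)
$$
dZ_s=Y_s\,ds+\sigma_i(Z_s)\,dW^i_s,\qquad dY_s=-\nabla p(s,Z_s)\,ds+X^i_s\,dW^i_s,\qquad Y_T=h(Z_T) \tag{2}
$$
on the group $G^\alpha_V$ of volume-preserving $H^\alpha$-diffeomorphisms of $\mathbb T^2$. They showed that a strong solution $y$ produces a solution of (2) with $Y_s=y(s)\circ Z_s$. We call such a solution a *Navier–Stokes flow*.

Their converse [CS, Theorem 8] states that solutions of (2) have this form, under four restrictions. The time $T$ is small. The pressure is prescribed and deterministic. Both $h$ and $p$ lie in $H^{\alpha+1}$ with $\alpha\ge3$. Finally, a solution is given for every initial time.

The pressure is a Lagrange multiplier, so it is natural to treat it as an unknown, and then it need not be deterministic. We ask whether every finite-energy solution, given from one initial time only, is a Navier–Stokes flow. We obtain the following answers.

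- **Yes, on any interval, at critical regularity** (Theorem 1, Corollary 1). This covers solutions $y\in L^q_sL^r_x$ with $2/q+n/r=1$ and $3\le n<r<\infty$, data in $L^n$ for $n\ge3$ up to the blow-up time, and data in $L^r$, $r>2$, for $n=2$.
- **On the group $G_V^\alpha$**, the system is solvable on $[0,T]$ exactly when (1) has a strong solution there (Theorem 2).
- **In the setting of [CS]**, namely $\mathbb T^2$ with a deterministic pressure, the answer is yes for all $h\in L^2$, all $T$, and $p\in L^1_sH^1_x$ (Theorem 3).
- **In general, no.** On $\mathbb R^3$ it fails for a datum in $L^2\cap L^{3,\infty}$ (Theorem 4). On $\mathbb T^2$ it fails, for non-invertible maps, for a datum in $L^2$, although (1) is then well posed (Theorem 5).

Theorem 4 uses the recently announced non-uniqueness of Leray–Hopf solutions [HWY, HQSZ]. The other results do not. One case is left open: $n=2$, $h$ merely in $L^2$, with invertible maps and a random pressure.

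FBSDEs for the Navier–Stokes equations were developed after [CS] in [DQT] for data in $H^m$, $m>n/2$, in [CCQ] for Besov spaces, and in [CCYZ] on manifolds. There the unknown is a family of processes indexed by all initial times and points, and the pressure is computed from the deterministic field that this family defines. The Markov structure is thus built in, whereas here it has to be proved. For a smooth prescribed pressure, the restriction on $T$ alone could be removed by the finite-dimensional theory of [D].

Backward Navier–Stokes equations with random data were studied in [QTY] in the non-degenerate parabolic case. Our problem is degenerate: a perturbation that moves with the noise is not damped. Serrin's uniqueness argument, which absorbs the nonlinear term into the dissipation, therefore does not apply.

We use instead a relative energy, as in [BDS], and a splitting of the datum that goes back to Calderón. We take the splitting in the form used by Barker [Ba] for Leray–Hopf solutions, and hypothesis (H) below is essentially his. Theorem 3 uses heat estimates of Chemin and Lerner [CL]. Theorem 5 borrows the multiphase flows of Brenier [Br] and the use of a Reynolds stress from [DS].

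## 2. Volume-preserving maps and regular solutions

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(M)$, $\|\cdot\|_r$ for the $L^r$ norm, and $P$ for the Leray projector. The Littlewood–Paley blocks are $\Delta_j$, $j\ge-1$, and $H^\infty=\bigcap_\ell H^\ell$. Throughout, $h\in L^2$ is divergence-free.

For an integer $\alpha>n/2+1$, the tangent space to $G^\alpha_V$ at $g$ consists of the fields $\phi\circ g$ with $\phi\in H^\alpha$ divergence-free [EM]. The identity map is denoted by $e$.

We also allow all measurable maps $g:M\to M$ that preserve Lebesgue measure. A field $F\in L^1+L^2$ is *normal at $g$* if $(F,\phi\circ g)=0$ for every divergence-free $\phi\in H^\infty$. Fields $\nabla p\circ g$ with $\nabla p\in L^r$, $1<r\le2$, are normal. If $g$ is invertible, every normal field is a gradient composed with $g$.

A solution of (1) on $[t,T]$ is *regular* if $y\in C([t,T];L^2)\cap C^1([t,T);H^\ell)$ for all $\ell$. It then satisfies the energy equality, and $\nabla p=-(I-P)(y\cdot\nabla y)$.

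We use the following classical facts [FJR, G, K], where $2/q+n/r=1$ and $n<r<\infty$.

1. A Leray–Hopf solution in $L^q(t,T;L^r)$ is regular and is unique in this class. The bilinear term of Duhamel's formula is bounded on $L^qL^r$.
2. If $\|h\|_r\le a$, the solution exists for $T-s\le\min(1,ca^{-q})$, and $\|\nabla y(s)\|_\infty\le Ca(T-s)^{-\frac12-\frac n{2r}}$ there.
3. If $h\in L^2\cap L^n$, Kato's solution is a Leray–Hopf solution in such a class on every closed interval shorter than its lifespan. For $n=2$ it is global.

## 3. The FBSDEs with an unknown force

Let $\sigma_i$ be finitely many divergence-free vector fields, bounded with all their derivatives, such that
$$
\sum_i\sigma_i\otimes\sigma_i=2\nu I. \tag{3}
$$
Taking the divergence gives $\sum_i(\sigma_i\cdot\nabla)\sigma_i=0$. Hence the Itô and Stratonovich forms agree, and the noise has generator $\nu\Delta$. The noise of [CS] satisfies (3). So does the *translation noise* $\sigma_i=\sqrt{2\nu}\,\mathbf e_i$.

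Let $W$ be a Brownian motion for an arbitrary filtration $(\mathcal F_s)$ satisfying the usual conditions. We consider progressively measurable processes $(Z,Y,X,F)$, depending measurably on a label $\theta\in M$. For almost every $(\omega,\theta)$ and all $s\in[t,T]$ they satisfy
$$
Z_s=Z_t+\int_t^sY_r\,dr+\int_t^s\sigma_i(Z_r)\,dW^i_r,\qquad
Y_s=h(Z_T)+\int_s^TF_r\,dr-\int_s^TX^i_r\,dW^i_r. \tag{4}
$$

**Definition.** Such a quadruple is a *finite-energy solution* on $[t,T]$ if:

(a) each $Z_s$ almost surely preserves Lebesgue measure;

(b) almost surely, $F\in L^1(t,T;L^1+L^2)$ and $F_s$ is normal at $Z_s$ for almost every $s$;

(c) for every $s$,
$$
\mathfrak d(s):=\|h\|^2-\mathbb E\|Y_s\|^2-\mathbb E\int_s^T\|X_r\|^2dr\ \ge0. \tag{5}
$$

System (2) is the case $F_s=\nabla p(s)\circ Z_s$. Condition (c) is the Lagrangian form of Leray's energy inequality.

## 4. The solution generated by a Navier–Stokes field

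The following is a form of [CS, Theorem 6].

**Proposition 1.** *Let $y$ be a regular solution on $[t,T]$, and let $Z_t$ be an $\mathcal F_t$-measurable volume-preserving map. Let $Z$ solve $dZ=y(s,Z)\,ds+\sigma_i(Z)\,dW^i$. Then*
$$
Y=y\circ Z,\qquad X^i=(\sigma_i\cdot\nabla y)\circ Z,\qquad F=\nabla p\circ Z
$$
*define a finite-energy solution with $\mathfrak d=0$.*

*Proof.* On $[t,T)$ the SDE generates a flow of smooth volume-preserving diffeomorphisms [Ku], and Itô's formula gives $dY=-F\,ds+X^i\,dW^i$. By (3), $\|X\|^2=2\nu\|\nabla y\|^2$.

The energy bounds give $\nabla p\in L^1(t,T;L^\rho)$, with $\rho=n/(n-1)$ for $n\ge3$ and $\rho=4/3$ for $n=2$. So all the integrals converge as $s\to T$, which defines $Z_T$ and $Y_T$.

For $f\in C_c^\infty$, Itô's formula shows that $f(Z_s)\to f(Z_T)$ in $L^2(\Omega\times M)$. Hence $Z_T$ preserves volume. Since $y(s)\to h$ in $L^2$, approximating $h$ by such $f$ gives $Y_T=h(Z_T)$. Finally, $\mathfrak d=0$ is the energy equality. ∎

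## 5. A relative energy identity

In this section $(Z,Y,X,F)$ is a finite-energy solution.

**Lemma 1.** *For almost every $s$ and every $\nabla f\in(I-P)L^2$,*
$$
\mathbb E\,(Y_s,\nabla f\circ Z_s)=0. \tag{6}
$$

*Proof.* For $f\in C_c^\infty$, apply Itô's formula to $f(Z_s)$, take expectations and integrate in $\theta$. By (a), the integral of $f(Z_s)$ is constant and that of $\Delta f(Z_s)$ is zero. This gives (6) for a countable dense family of gradients, and hence for all of them. ∎

Let $v$ be a deterministic divergence-free field on a subinterval $I\subset[t,T]$, of class $C^1(I;H^\ell)$ for all $\ell$. Set
$$
D=Y-v\circ Z,\qquad \mathcal E_v(s)=\mathbb E\|D_s\|^2+\mathfrak d(s),\qquad R_v=P(\partial_sv+\nu\Delta v+v\cdot\nabla v).
$$
Including $\mathfrak d$ allows us to restart the estimates at intermediate times, although (c) only compares time $s$ with time $T$.

**Lemma 2.** *For $s<s'$ in $I$,*
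$$
\mathcal E_v(s)+\mathbb E\int_s^{s'}\sum_i\|X^i-(\sigma_i\cdot\nabla v)\circ Z\|^2dr
=\mathcal E_v(s')+2\,\mathbb E\int_s^{s'}\big(D,\;R_v\circ Z+(D\cdot\nabla)v(Z)\big)\,dr. \tag{7}
$$
*Consequently,*
$$
\mathcal E_v(s)^{1/2}\le\Big(\mathcal E_v(s')^{1/2}+\int_s^{s'}\|R_v\|\,dr\Big)\exp\int_s^{s'}\|\nabla v\|_\infty\,dr. \tag{8}
$$
*If $v(s)\to v(T)$ in $L^2$ as $s\to T$, then $\mathcal E_v(s)\to\|h-v(T)\|^2$.*

*Proof.* Put $V=v\circ Z$ and $g=\partial_sv+\nu\Delta v$. For almost every $\theta$, Itô's formula gives
$$
d(Y\cdot V)=\big[-F\cdot V+Y\cdot g(Z)+Y\cdot(Y\cdot\nabla)v(Z)+X^i\cdot(\sigma_i\cdot\nabla v)(Z)\big]\,dr+d\mathcal M,
$$
where $\mathcal M$ is a square-integrable martingale.

The suprema in time of $|v(Z)|$ and $|\nabla v(Z)|$ lie in $L^2(\Omega\times M)$, by Itô's formula and Doob's inequality. Davis's inequality then shows that the increment of $\mathcal M$ is integrable on $\Omega\times M$. We integrate in $\theta$, which removes $F$ by (b), and then take expectations:
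$$
\big[\mathbb E(Y,V)\big]_s^{s'}=\mathbb E\int_s^{s'}\big(Y,\;g(Z)+(Y\cdot\nabla)v(Z)\big)+\big(X^i,(\sigma_i\cdot\nabla v)(Z)\big)\,dr. \tag{9}
$$

On the other hand,
$$
\mathcal E_v(s)=\|h\|^2-\mathbb E\int_s^T\|X\|^2dr-2\,\mathbb E(Y_s,V_s)+\|v(s)\|^2, \tag{10}
$$
and (3) gives $\frac d{ds}\|v\|^2=2(v,g)+\sum_i\|\sigma_i\cdot\nabla v\|^2$. Combining these formulas yields (7), but with the integrand $(D,g(Z))+(Y,(Y\cdot\nabla)v(Z))$ on the right. Now
$$
Y\cdot(Y\cdot\nabla)v=D\cdot(D\cdot\nabla)v+D\cdot(v\cdot\nabla)v+\tfrac12\,Y\cdot\nabla|v|^2 .
$$
By (6), the last term and the gradient part of $v\cdot\nabla v$ contribute nothing. This proves (7), and Gronwall's lemma gives (8).

For time-independent $v=\phi$, formula (9) holds up to $s'=T$. Thus $\mathbb E(Y_s,\phi\circ Z_s)\to(h,\phi)$ as $s\to T$. Since $\mathbb E\|Y_s\|^2\le\|h\|^2$, the last assertion follows from (10) by approximating $v(T)$ in $L^2$. ∎

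## 6. Recovering the Navier–Stokes solution from a solution of the FBSDEs

### 6.1 Random forces

**Theorem 1.** *Let $y$ be a regular solution of (1) on an interval $[t,T]$ of any length. Assume that*

**(H)** *$\|\Delta_jh\|_r\le C2^{j\beta}$ for all $j$, for some $2<r<\infty$ and $\beta<1-2/r$;*

**(L)** *$\displaystyle\int_t^{T-\tau}\|\nabla y(s)\|_\infty\,ds=o(|\log\tau|)$ as $\tau\to0$.*

*Then every finite-energy solution on $[t,T]$ is the Navier–Stokes flow of Proposition 1 started at $Z_t$. In particular, the solution is unique for given $Z_t$, and its force is the gradient of the deterministic pressure of $y$.*

Hypothesis (H) holds whenever $h\in L^r$ for some $r>2$. It enters through the next lemma.

**Lemma 3** (cf. [Ba]). *Under (H) there is $\gamma\in(0,\frac12)$ with the following property. For every $A\ge1$ there is a divergence-free $h_A\in L^2$ such that*
$$
\|h-h_A\|\le CA^{1-r/2},\qquad \|\nabla^ke^{\nu\tau\Delta}h_A\|_\infty\le CA\,\tau^{\gamma-(k+1)/2}\qquad(k=0,1;\ 0<\tau\le1).
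$$

*Proof.* Choose $\gamma$ with $r\beta<(1-2\gamma)(r-2)$. For $j\ge0$, let $f_j$ equal $\Delta_jh$ where $|\Delta_jh|>A2^{j(1-2\gamma)}$, and zero elsewhere. Then
$$
\|f_j\|^2\le CA^{2-r}\,2^{j(r\beta-(1-2\gamma)(r-2))}.
$$
Take annular multipliers $\tilde\Delta_j$ with $\tilde\Delta_j\Delta_j=\Delta_j$, and put $h_A=h-\sum_{j\ge0}P\tilde\Delta_jf_j$. The first bound follows by summation. Also
$$
h_A=\Delta_{-1}h+\sum_{j\ge0}P\tilde\Delta_j(\Delta_jh-f_j).
$$
So the second norm is at most $C+CA\sum_j2^{j(k+1-2\gamma)}e^{-c\tau4^j}$, which gives the second bound. ∎

*Proof of Theorem 1.* Fix a small $\tau$. Let $A=\tau^{-\gamma/2}$ and $v(s)=e^{\nu(T-s)\Delta}h_A$. On $[T-\tau,T]$, Lemma 3 gives
$$
\int\|\nabla v\|_\infty\le C\tau^{\gamma/2},\qquad
\int\|R_v\|\le\|v\|_{L^2L^\infty}\|\nabla v\|_{L^2L^2}\le C\tau^{\gamma/2}.
$$
Letting $s'\to T$ in (8), we get $\mathcal E_v(T-\tau)\le C\tau^\kappa$, with $\kappa>0$ and $C$ independent of $\tau$.

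The same bound holds for the Navier–Stokes flow, so $\|y-v\|^2\le C\tau^\kappa$ at time $T-\tau$. Therefore
$$
\mathcal E_y(T-\tau)\le2\,\mathcal E_v(T-\tau)+2\|(y-v)(T-\tau)\|^2\le C\tau^\kappa .
$$
Now apply (8) with $v=y$, for which $R_y=0$. By (L), for every fixed $s<T$,
$$
\mathcal E_y(s)\le C\tau^{\kappa-o(1)}\longrightarrow0\qquad(\tau\to0).
$$
Thus $Y=y\circ Z$, and (7) identifies $X$. The process $Z$ solves the SDE of Proposition 1, whose solution is unique. Comparing drifts in the backward equation identifies $F$. ∎

**Corollary 1.** *Every finite-energy solution on $[t,T]$ is the Navier–Stokes flow in each of these cases:*

1. *$n\ge3$, and (1) has a Leray–Hopf solution in $L^q(t,T;L^r)$ with $2/q+n/r=1$ and $n<r<\infty$;*
2. *$n\ge3$, $h\in L^2\cap L^n$, and $T-t$ is less than the lifespan of Kato's solution;*
3. *$n=2$, $h\in L^2\cap L^r$ for some $r>2$, and $T-t$ is arbitrary.*

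*Proof.* In each case $y$ lies in some class $L^qL^r$ of Section 2. For small $\tau$, there is $\tau'\in(\tau/4,\tau/2)$ with $\|y(T-\tau')\|_r^q=o(1/\tau)$. Restart the solution at that time and use fact 2. This gives $\|\nabla y(T-\tau)\|_\infty=o(1/\tau)$, which implies (L).

Hypothesis (H) is clear in cases 2 and 3. In case 1, Duhamel's formula and fact 1 show that $\tau\mapsto\|e^{\nu\tau\Delta}h\|_r$ is in $L^q$ near zero. This function is nonincreasing, so it is $O(\tau^{-1/q})$. Hence (H) holds with $\beta=2/q=1-n/r<1-2/r$. ∎

### 6.2 Solutions on the group

Let $M=\mathbb T^n$ and $h\in H^\alpha$, where $\alpha>n/2+1$ is an integer. Let $T^*\in(0,\infty]$ be the lifespan of the $H^\alpha$-solution of (1).

**Theorem 2.** *Consider adapted solutions of (2) on $[0,T]$, with $Z_0=e$ and an unknown adapted pressure, such that:*

- *almost surely, $(Z,Y)$ is a continuous path in $TG_V^\alpha$, $\nabla p\in L^1(0,T;L^2)$, and $X\in L^2(0,T;L^2)$;*
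- *the variables $\|Y_\rho\|$, with $\rho$ ranging over stopping times, are uniformly integrable.*

*Such a solution exists if and only if $T<T^*$. It is then unique and is the Navier–Stokes flow.*

*Proof.* Since $Y$ is tangent to the group, $(Y,\nabla p\circ Z)=0$. Hence
$$
d\|Y\|^2=\|X\|^2ds+2(Y,X^i)\,dW^i,
$$
and, by convexity, $(1+\|Y\|^2)^{1/2}$ is a local submartingale. By uniform integrability it is a submartingale, so $\|Y_s\|\le\|h\|$. Localization now gives $\mathbb E\int\|X\|^2<\infty$ and $\mathfrak d=0$.

Theorem 1 applies on every $[t,T]$ with $t\ge0$ and $T-t<T^*$. It gives $y(s)=Y_s\circ Z_s^{-1}$ there. Almost surely, the right-hand side is bounded in $H^\alpha$ on all of $[0,T]$. If $T\ge T^*$, this contradicts the blow-up of $\|y\|_{H^\alpha}$ at the end of the lifespan. So $T<T^*$, and the solution is the Navier–Stokes flow.

Conversely, let $T<T^*$. Write the flow of Proposition 1 as $\Phi_s\circ\tilde Z_s$, where $\Phi$ is the smooth flow of the noise alone. Then $\tilde Z$ is the flow of the divergence-free field $(\nabla\Phi)^{-1}\,y\circ\Phi\in C([0,T];H^\alpha)$. It is therefore a continuous path in $G^\alpha_V$ [EM, BB]. The remaining properties follow from Proposition 1. ∎

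**Remark 1.** Uniform integrability cannot be weakened to boundedness in $L^1$. Take $h=0$, $p=0$ and $Y_s=L_s\mathbf e_1$, where $L$ is $1+\int_0^s(T-r)^{-1}dW^1_r$ stopped on reaching zero. All the other conditions hold, and $Y\ne0$.

### 6.3 Deterministic pressure in two dimensions

**Theorem 3.** *Let $M=\mathbb T^2$, $h\in L^2$, and let $t<T$ be arbitrary. For given $Z_t$, there is exactly one finite-energy solution with $F=\nabla p\circ Z$ and a deterministic $p\in L^1(t,T;H^1)$. It is the Navier–Stokes flow of the Leray solution.*

In this class, (c) follows from Itô's formula and (6) as soon as $X$ is square integrable on $\Omega\times[t,T]\times M$.

*Proof.* Let $\partial_sw+\nu\Delta w+g=0$ and $w(T)=h$ on $[T-\delta,T]$, where $\delta\le1$. Put $c_j=\|\Delta_jh\|+\int\|\Delta_jg\|\,ds$. Then
$$
\|w\|_{L^2L^\infty}+\|\nabla w\|_{L^2L^2}+\|(c_j)\|_{\ell^2}\le C\big(\|h\|+\|g\|_{L^1L^2}\big),\qquad
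\|\Delta_jw\|_{L^1L^2}\le C4^{-j}c_j. \tag{11}
$$
For $g=0$, these bounds follow from the heat decay of each block and the embedding $L^2\subset B^{-1}_{\infty,2}$. Duhamel's formula and Minkowski's inequality give the general case.

Since $\|v\cdot\nabla v\|_{L^1L^2}\le\|v\|_{L^2L^\infty}\|\nabla v\|_{L^2L^2}$, the contraction principle solves (1) in these norms for small $\delta$. The pressure of the Leray solution $y$ thus lies in $L^1H^1$, and Proposition 1 gives existence.

Now take any solution in the stated class, with pressure $p$. For small $\delta$, the same contraction argument solves the forced Burgers equation
$$
\partial_sv+\nu\Delta v+v\cdot\nabla v+\nabla p=0,\qquad v(T)=h.
$$
The solution $v$ lies in $C([T-\delta,T];L^2)$ and obeys (11) with $g=v\cdot\nabla v+\nabla p$. We do not yet know that it is divergence-free.

Apply Itô's formula to $v_J\circ Z$, where $v_J=\sum_{j\le J}\Delta_jv$, and let $J\to\infty$. By (a) and (c), all terms converge in $L^1(\Omega\times M)$. The pressure cancels in $D=Y-v\circ Z$, and we obtain
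$$
D_s=\mathbb E\Big[\int_s^T(D_r\cdot\nabla)v(r,Z_r)\,dr\,\Big|\,\mathcal F_s\Big].
$$
By (11) and Bernstein's inequality,
$$
\int\|\nabla v_J\|_\infty\,ds\le C\sum_{j\le J}c_j\le C\sqrt J,\qquad \int\|\nabla(v-v_J)\|\,ds\le C2^{-J}.
$$
Since $\mathbb E\|D_s\|^2$ is bounded,
$$
\mathbb E\|D_s\|_1\le C2^{-J}+\int_s^T\|\nabla v_J\|_\infty\,\mathbb E\|D_r\|_1\,dr .
$$
Gronwall's lemma gives $\mathbb E\|D_s\|_1\le C2^{-J}e^{C\sqrt J}$, which tends to zero.

So $Y=v\circ Z$ on $[T-\delta,T]$, and (6) shows that $\operatorname{div}v=0$. Thus $v$ solves (1) in the energy class, and $v=y$. Comparing martingale parts gives $X^i=(\sigma_i\cdot\nabla y)\circ Z$ on this interval, so $\mathcal E_y(T-\delta)=0$. By (8), $\mathcal E_y$ vanishes on $[t,T-\delta]$ as well. We conclude as in Theorem 1. ∎

## 7. Solutions that are not Navier–Stokes flows

In this section the noise is the translation noise, and $B=\sqrt{2\nu}\,W$. Both constructions use Lemma 4 of the appendix.

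### 7.1 Hypothesis (L) cannot be dropped

**Theorem 4.** *Suppose that (1) has regular solutions $y^1,y^2$ on $[s_0,T]$ with the same datum and $y^1(s_0)\ne y^2(s_0)$. Then, for some $t<s_0$, there is a finite-energy solution on $[t,T]$ such that:*

- *it is adapted to the filtration of $W-W_t$, and $Z_t=e$;*
- *$Z_s$ is a diffeomorphism for $s<T$, $F$ is a gradient composed with $Z$, and $\mathfrak d=0$;*
- *the field $Y_{s_0}\circ Z_{s_0}^{-1}$ is not deterministic.*

*This happens on $\mathbb R^3$ for some $h\in L^2\cap L^{3,\infty}$.*

*Proof.* Let $\iota=1$ if $W^1_{s_0}>W^1_t$, and $\iota=2$ otherwise. For $s_0-t$ small, Lemma 4 applies on $[t,s_0]$ with $\lambda=1$, $f=0$, and
$$
\zeta=y^\iota(s_0,\,\cdot+B_{s_0}-B_t).
$$
Formula (20) with $b=0$ gives a solution of the differential equations (2) on $[t,s_0]$, starting at $e$, with $Y_{s_0}=y^\iota(s_0)\circ Z_{s_0}$. Continue it on $[s_0,T]$ by the Navier–Stokes flow of $y^\iota$. By (19) and Proposition 1, $\mathfrak d=0$.

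For the last assertion we use [HQSZ, Theorem 1.1]; see also [HWY]. It provides a datum in $L^2\cap L^{3,\infty}(\mathbb R^3)$ with distinct suitable Leray–Hopf solutions that are continuous in $L^2$ and smooth at positive times. The $\varepsilon$-regularity theorem [CKN] bounds them for large $|x|$, away from the initial time. Hence they are regular on a slightly shorter interval. ∎

This datum lies in $L^r$ for $2\le r<3$, so it satisfies (H). In particular, $L^3$ cannot be replaced by $L^{3,\infty}$ in Corollary 1.

### 7.2 Hypothesis (H) cannot be dropped

**Theorem 5.** *There is a divergence-free $h\in L^2(\mathbb T^2)$ with the following property. For all large $T$, system (4) has a finite-energy solution on $[0,T]$, with $Z_0=e$ and adapted to $W$, that is not the Navier–Stokes flow.*

Here (L) holds, as it does for every two-dimensional Leray solution. The maps $Z_s$ will be non-invertible, and the force is normal without being a gradient.

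The idea is to give particles at the same point opposite velocities $\pm b$ relative to a mean flow. The field $b$ moves with the noise, so it dissipates nothing. It draws energy from the strain of the mean flow at infinitely many scales, which keeps (c) valid.

*Proof.* Let $S_\tau$ be the solution map of (1) over a time $\tau$. For mean-zero data in a small ball of $L^2$, the standard two-dimensional theory gives, uniformly in $\tau>0$,
$$
\begin{gathered}
\|S_\tau w\|\le\|w\|,\qquad \|S_\tau w-S_\tau w'\|\le C\|w-w'\|,\qquad \|\nabla^jS_\tau w\|\le C_j\tau^{-j/2}\|w\|,\\
\|S_\tau w-e^{\nu\tau\Delta}w\|\le C\Big(\int_0^\tau\|e^{\nu r\Delta}w\|_4^4\,dr\Big)^{1/2}.
\end{gathered} \tag{12}
$$

*Step 1. The datum.* Fix a smooth divergence-free field $\psi$ on $\mathbb R^2$, supported in $\{|x|<1/4\}$, with $\|\psi\|=1$ and $\psi\cdot\nabla\psi$ not a gradient. For a large $\Lambda$ put
$$
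\lambda_k=\Lambda^k,\qquad\tau_k=\lambda_k^{-2},\qquad\psi_k=\lambda_k\psi(\lambda_k\,\cdot),\qquad g_k=P(\psi_k\cdot\nabla\psi_k),
$$
regarding $\psi_k$ as a single bump on $\mathbb T^2$.

Scaling gives $\|\nabla^jg_k\|\le C_j\lambda_k^{2+j}$ and $\|g_k\|_{\dot H^{-1}}\le C\lambda_k$. Testing against a rescaled divergence-free field gives $\|g_k\|\ge c\lambda_k^2$. By Jensen's inequality and by duality, respectively,
$$
(e^{\nu\tau_k\Delta}g_k,g_k)\ge c\lambda_k^4,\qquad |(e^{\nu\tau\Delta}g_j,g_k)|\le C\lambda_j^2\lambda_k^2\Lambda^{-|j-k|}\quad(\tau\ge0),
$$
with constants independent of $\Lambda$. Define
$$
h=-\sum_{k\ge k_0}k^{-3/4}\lambda_k^{-2}g_k .
$$
Then $\|h\|^2\le Ck_0^{-1/2}$. Fix $\Lambda$ so large that the diagonal term dominates:
$$
(e^{\nu\tau_k\Delta}h,g_k)\le-c\,k^{-3/4}\lambda_k^2\qquad(k\ge k_0). \tag{13}
$$
From now on $k_0$ is large, and the constants do not depend on it.

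Since $\|e^{\nu\tau\Delta}g_j\|_4\le C\min(\lambda_j^{5/2},\tau^{-1/2}\lambda_j^{3/2})$, summation gives
$$
\|e^{\nu\tau\Delta}h\|_4\le C\tau^{-1/4}|\log\tau|^{-3/4}\qquad(\tau\le1/2).
$$
By (12), the Leray solution $y$ therefore satisfies
$$
\|y(s)-e^{\nu(T-s)\Delta}h\|\le C/k\qquad\text{for }T-s\le\tau_k. \tag{14}
$$

*Step 2. The mean flow.* Put $s_k=T-\tau_k$, $s_k'=T-\tau_k/2$ and $I_k=[s_k,s_k']$. Let $0\le\chi_k\le1$ be smooth, supported inside $I_k$, equal to $1$ on its middle half, with $|\chi_k'|\le C/\tau_k$. On $I_k$ set
$$
b=k^{-1}\chi_k\psi_k,\qquad f=P(b\cdot\nabla b)=k^{-2}\chi_k^2g_k .
$$
Both fields are zero outside these intervals.

Let $w$ be a deterministic mean-zero divergence-free field with $\|w\|\le\eta$, for a small fixed $\eta$. Put $w'=S_{s_{k+1}-s_k'}w$. By (12), $|w'|_{\lambda_k}\le C\eta$ in the norm of the appendix. Also $\int_{I_k}|f|_{\lambda_k}\le Ck^{-2}$. So Lemma 4 solves (17) on $I_k$ with
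$$
\zeta=w'(\cdot+B_{s_k'}-B_{s_k}).
$$
The value $\Gamma_kw:=u_{s_k}$ is deterministic and has mean zero.

For $f=0$ the solution would be the translated Navier–Stokes solution. Hence (18) gives
$$
\|\Gamma_kw-S_{\tau_k-\tau_{k+1}}w\|\le Ck^{-2}.
$$
Moreover, $\Gamma_k$ is continuous in $L^2$ and has bounded range in $H^\ell$.

Start from $y(s_N)$ and apply $\Gamma_{N-1},\dots,\Gamma_{k_0}$ in turn. The iterates have norm at most $\|h\|+C/k_0\le\eta$. Telescoping with the Lipschitz bound in (12) shows that the iterate at $s_k$ is within $C\sum_{j\ge k}j^{-2}$ of $y(s_k)$. A diagonal subsequence as $N\to\infty$ yields fields $w_k$ with
$$
w_k=\Gamma_kw_{k+1},\qquad\|w_k-y(s_k)\|\le C/k .
$$

On $I_k$ let $u$ be the solution corresponding to $w_{k+1}$, and put $m_s=u_s(\cdot-B_s+B_{s_k})$. Between these intervals, and for $s\le s_{k_0}$, let $m$ be the deterministic Navier–Stokes evolution of the fields $w_k$. By (12) and (18),
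$$
\mathbb E\|m_s-y(s)\|^2\le Ck^{-2}\qquad(s_k\le s\le s_{k+1}). \tag{15}
$$

For $s\in I_k$ we have $\mathbb E\,y(s,\cdot+B_s-B_{s_k})=e^{\nu(s-s_k)\Delta}y(s)$. So (14) and (15) give $\|\mathbb Eu_s-e^{\nu\tau_k\Delta}h\|\le C/k$. Since $k^{-1}\ll k^{-3/4}$, it follows from (13) that
$$
\mathbb E(u_s,f_s)\le0,\qquad -2\,\mathbb E\int_{I_k}(u,f)\,ds\ge c\,k^{-11/4}. \tag{16}
$$

*Step 3. The particles near time $T$.* Suppose that the labels are divided into four sets, called phases, and that at some time $s\le s_{k_0}$ the map $Z_s$ carries Lebesgue measure on each phase to one quarter of Lebesgue measure. Step 4 will arrange this.

Outside the intervals $I_k$, let all particles move with drift $m$. On $I_k$, give phase $j$ the drift $u+(-1)^jb$, evaluated at $Z_s-B_s+B_{s_k}$. Each phase moves by volume-preserving diffeomorphisms, so it stays uniformly distributed.

By (20), on $I_k$ we have $X=\xi$ for every phase, and
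$$
-F=(I-P)(u\cdot\nabla u+b\cdot\nabla b)+(-1)^j(\partial_sb+u\cdot\nabla b+b\cdot\nabla u),
$$
evaluated at the same point. The average over $j$ is a gradient, so $F$ is normal.

The bound $|u|_{\lambda_k}\le C$ gives $\int_{I_k}\|F\|_{4/3}\le C\tau_k^{1/4}$. Between consecutive intervals, the energy estimate for $m$ gives the same bound. Thus (b) holds.

Next, $\|Y_s\|^2=\|m_s\|^2+\|b_s\|^2$. By (15), $m_s\to h$ in $L^2(\Omega\times M)$ as $s\to T$. Summing (19) and the Navier–Stokes energy equalities shows that $X$ is square integrable and that
$$
\mathfrak d(s)=-2\,\mathbb E\int_s^T(u,f)\,dr-\|b_s\|^2 .
$$
By (16), for $s\in I_k$,
$$
\mathfrak d(s)\ge c\sum_{j>k}j^{-11/4}-k^{-2}\ge c'k^{-7/4}-k^{-2}\ge0 .
$$
At other times $b=0$, so $\mathfrak d\ge0$ as well. For $s\le s_{k_0}$, $\mathfrak d$ equals a constant $\mathfrak d_0>0$ that does not depend on $T$. The terminal condition is attained as in Proposition 1.

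*Step 4. Starting from the identity.* It remains to construct the solution on an interval $[0,L+1]$. It must end with four uniformly distributed phases and $Y=m\circ Z$. For (c), it suffices that
$$
\|Y_s\|^2+\int_s^{L+1}\|X\|^2dr\le\mathfrak d_0\qquad\text{on this interval.}
$$

We first create the phases on $[0,L]$. Cut the circle into four open arcs $A_j$ of length $1/4$, and let $\rho_j(\kappa)=e^{\kappa\partial_x^2}\mathbf 1_{A_j}$. Then $\sum_j\rho_j=1$.

The field $-\partial_x\log\rho_j$ is smooth for $\kappa>0$. It extends smoothly by zero to $\{0\}\times A_j$ and decays exponentially as $\kappa\to\infty$. For $x\in A_j$, let $\Theta^\kappa(x)$ be its trajectory from $x$. By the continuity equation, $\Theta^\kappa$ carries Lebesgue measure on $A_j$ to $\rho_j\,dx$.

Jensen's inequality for the Gaussian kernel gives $\int|\partial_x^i\rho_j/\rho_j|^q\rho_j\,dx\le C\kappa^{-iq/2}$ for $q\ge1$. Therefore
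$$
\int|\partial_\kappa\Theta|^2dx\le C\kappa^{-1}e^{-c\kappa},\qquad\int|\partial_\kappa^2\Theta|\,dx\le C\kappa^{-3/2}e^{-c\kappa}.
$$
Take $\kappa(s)=(s/L)^4/(1-s/L)$, and define
$$
Z_s(\theta)=(\Theta^{\kappa(s)}(\theta_1),\theta_2)+B_s,\qquad Y=\partial_s\Theta\,\mathbf e_1,\qquad X=0,\qquad F=-\partial_s^2\Theta\,\mathbf e_1 .
$$
Then $\|Y\|^2\le CL^{-2}$, the force is integrable, and $Y$ vanishes at $s=0$ and $s=L$. At time $L$ each phase $A_j\times\mathbb T$ is uniformly distributed.

The force is normal for two reasons. For divergence-free $\phi$, the integral $\int\phi^1dx_2$ does not depend on $x_1$. Also, $\int\partial_s\Theta\,d\theta_1=0$ for every $s$. Fix $L$ with $CL^{-2}\le\mathfrak d_0/2$.

We now switch on the mean flow during $[L,L+1]$. Let $\bar m=\chi m$, where $\chi$ is smooth, equal to $0$ near $L$ and to $1$ near $L+1$. The residual $R_{\bar m}$ has mean zero and vanishes near both endpoints. By (12), $\bar m$ and $R_{\bar m}$ tend to zero in $C^1([L,L+1];H^\ell)$ as $T\to\infty$.

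Fix $\epsilon>0$ with $\epsilon^2<\mathfrak d_0/2$. Let $0\le\varpi(s)\le1$ be a smooth cutoff, zero near both endpoints and equal to $1$ on the support of $\chi'$. We may choose $\chi$ monotone, so that $R_{\bar m}$ is supported there too. For a mean-zero divergence-free field $G$, put
$$
b_i=\epsilon\varpi\,\mathbf e_i+\epsilon^{-1}\partial_i\Delta^{-1}G\qquad(i=1,2).
$$
Where $\varpi=1$, we have $P\sum_ib_i\cdot\nabla b_i=G+\epsilon^{-2}Q(G)$, with $Q$ a bounded quadratic map on $H^\ell$. For large $T$, the inverse function theorem gives a small $G$ such that
$$
P\sum_ib_i\cdot\nabla b_i=-2R_{\bar m}.
$$
This $G$ is $C^1$ in time and vanishes whenever $R_{\bar m}$ does.

Give the four phases the drifts $\bar m\pm b_1$ and $\bar m\pm b_2$. By Itô's formula, the average of $-F$ over the phases is
$$
\partial_s\bar m+\nu\Delta\bar m+\bar m\cdot\nabla\bar m+\tfrac12\sum_ib_i\cdot\nabla b_i ,
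$$
which is a gradient. So $F$ is normal. As $T\to\infty$, on this interval we have $\|Y\|^2\le\epsilon^2+o(1)$ and $\int\|X\|^2=o(1)$. Thus (c) holds on all of $[0,T]$ for large $T$.

The map $Z_L$ is not invertible, so this solution is not the Navier–Stokes flow. ∎

**Remark 2.** Adding dummy variables transfers Theorem 5 to $\mathbb T^n$. By the proof of Theorem 3, $y\in L^2(0,T;L^\infty)$. So case 1 of Corollary 1 fails at the endpoint $r=\infty$ in every dimension $n\ge3$, although Leray–Hopf solutions are unique under that condition.

## 8. Appendix

### The backward stochastic Euler equation

Fix an integer $\ell>n/2+4$. For $\lambda\ge1$ let $|u|_\lambda^2=\sum_{j\le\ell}\lambda^{-2j}\|\nabla^ju\|^2$, and denote the associated product by $(\cdot,\cdot)_\lambda$. On an interval $[a,a']$, with the filtration of $W-W_a$, consider
$$
u_s=\zeta+\int_s^{a'}\big[P(u\cdot\nabla u)+f\big]\,dr-\int_s^{a'}\xi^i\,dW^i. \tag{17}
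$$
Here $\zeta$ is a random divergence-free field, measurable at time $a'$, and $f\in C([a,a'];H^\ell)$ is deterministic and divergence-free. By Itô's formula, if $y$ solves (1), then $y(s,\cdot+B_s-B_a)$ solves (17) with $f=0$.

**Lemma 4.** *There is $c_0>0$, independent of $\lambda$, with the following property. Suppose that $|\zeta|_\lambda\le K$ almost surely, $\int|f|_\lambda\,ds\le K$, and $(a'-a)\lambda^{1+n/2}K\le c_0$. Then (17) has an adapted solution with $|u_s|_\lambda\le3K$, with $u$ continuous in $H^{\ell-1}$, and with $\xi$ square integrable in $H^\ell$. Any two solutions with this bound satisfy*
$$
\big(\mathbb E\|u_s-u_s'\|^2\big)^{1/2}\le C\Big[\big(\mathbb E\|\zeta-\zeta'\|^2\big)^{1/2}+\int_a^{a'}\|f-f'\|\,dr\Big], \tag{18}
$$
*with $C$ independent of $\lambda$. Moreover,*
$$
\mathbb E\|u_s\|^2+\mathbb E\int_s^{a'}\|\xi\|^2dr=\mathbb E\|\zeta\|^2+2\,\mathbb E\int_s^{a'}(u,f)\,dr. \tag{19}
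$$

*Proof.* The Sobolev inequality and the usual commutator estimate give, for divergence-free $u$,
$$
\|\nabla u\|_\infty\le C\lambda^{1+n/2}|u|_\lambda,\qquad |(u\cdot\nabla u,u)_\lambda|\le C\lambda^{1+n/2}|u|_\lambda^3 .
$$
The first bound shows that $\int\|\nabla u\|_\infty\le Cc_0$ for the solutions considered. So (18) follows from Itô's formula for $\|u-u'\|^2$ and Gronwall's lemma. The same argument works for random forces. Itô's formula for $\|u\|^2$ gives (19).

For existence, project (17) onto frequencies at most $J$. Multiply the nonlinearity by a Lipschitz cutoff of $|u|_\lambda$, equal to $1$ on $[0,3K]$ and to $0$ beyond $4K$. This is a Hilbert-space BSDE with a Lipschitz generator, so it has a solution [HP].

Apply Itô's formula to the convex function $(\varepsilon+|u|_\lambda^2)^{1/2}$, condition on the past at time $s$, and let $\varepsilon\to0$. This gives
$$
|u_s|_\lambda\le2K+16C(a'-a)\lambda^{1+n/2}K^2\le3K
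$$
for small $c_0$. The cutoff is therefore inactive. Itô's formula for $|u|_\lambda^2$ bounds $\mathbb E\int|\xi|_\lambda^2$ uniformly in $J$.

The approximations solve (17) up to errors that are $O(1/J)$ in $L^2$, in both the datum and the force. The proof of (18), together with the Burkholder–Davis–Gundy inequality, shows that they converge in $L^2(\Omega;C([a,a'];L^2))$. Interpolation gives convergence in $H^{\ell-1}$, and the limit solves (17). ∎

Finally, let $b$ be a smooth deterministic divergence-free field, and let $\tilde Z$ be the flow of the random ODE with velocity $u+b$. Put
$$
Z_s=\tilde Z_s+B_s-B_a,\qquad Y=(u+b)\circ\tilde Z .
$$
Then $Z$ solves the forward equation in (4). Since $\tilde Z$ is $C^1$ in time, Itô's formula for the evaluation map $(u,x)\mapsto u(x)$ gives
$$
dY=\big[(u+b)\cdot\nabla(u+b)+\partial_sb-P(u\cdot\nabla u)-f\big]\circ\tilde Z\,ds+\xi^i\circ\tilde Z\,dW^i. \tag{20}
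$$
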